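\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bA}{\bar{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pN}{pNklt}
\DeclareMathOperator{\spN}{spNklt}

\title[Redundant blow-ups in arbitrary dimension]{Redundant blow-ups of varieties with pseudo-effective anticanonical divisor}
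\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Park classified the redundant blow-ups of the minimal resolution of a rational surface with nef anticanonical divisor. We extend their classification to all projective pairs with pseudo-effective anticanonical divisor in characteristic zero, in every dimension and without assuming a Zariski decomposition. In particular, a klt pair has finitely many redundant blow-ups if and only if it is potentially klt. A case with no analogue on surfaces appears, and this settles a question of Choi and Park on potentially non-klt loci. We also prove a finiteness theorem in arbitrary characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed, and it has characteristic zero unless we say otherwise. Let $S$ be a smooth projective surface whose anticanonical divisor has a Zariski decomposition $-K_S=P+N$. Blowing up a point $p$ leaves the positive part unchanged exactly when $\mult_pN\ge1$. Such \emph{redundant blow-ups} go back to Sakai \cite{Sak}. Hwang and Park \cite[Theorem 1.1]{HP} classified them when $S$ is the minimal resolution of a normal rational surface $\bar S$ with $-K_{\bar S}$ nef. If $\bar S$ is log terminal, repeated redundant blow-ups produce finitely many surfaces, and all their centers are nodes of the exceptional locus. Otherwise there is a whole curve of redundant points. The aim of this paper is to remove the hypotheses on dimension, rationality and nefness from this theorem.

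Let $(X,\Delta)$ be a projective pair of dimension at least two with $-(K_X+\Delta)$ pseudo-effective. Following Choi and Park \cite{CP}, the \emph{potential log discrepancy} of a prime divisor $E$ over $X$ is
$$\bA(E)=A_{X,\Delta}(E)-\sigma_E(-(K_X+\Delta)),$$
where $A_{X,\Delta}$ is the log discrepancy and $\sigma_E$ is Nakayama's asymptotic order of vanishing. The pair is \emph{potentially klt} if $\inf_E\bA(E)>0$. Writing $c_X(E)$ for the center of $E$, put, for $t\ge0$,
$$\spN_t=\bigcup_{\bA(E)\le t}c_X(E),\qquad \pN_t=\bigcap_{t'>t}\spN_{t'}.$$
The sets $\spN=\spN_0$ and $\pN=\pN_0$ are the \emph{strictly potentially non-klt locus} and the \emph{potentially non-klt locus}.

We call $E$ \emph{redundant} if it is exceptional over $X$ and $\bA(E)\le1$. A \emph{redundant blow-up} is a birational morphism that extracts only redundant divisors (Definition \ref{def}). These are precisely the morphisms that preserve the positive part (Lemma \ref{sakai}). The blow-up of a point $p$ of a smooth surface has $\bA(E)=2-\mult_pN$, so the terminology agrees with that of \cite{HP}.

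To locate the redundant divisors, fix a resolution of $X$, and on it the diminished multiplier ideal $\fb_m$ of the pull-back of $-m(K_X+\Delta)$. Let $(Y_m,F_m)$ be any log resolution of $(X,\Delta)$ and $\fb_m$; see Subsection \ref{approxsec}. A divisor is \emph{monomial} on $(Y_m,F_m)$ if it is a component of $F_m$ or comes from a weighted blow-up of a stratum of $F_m$. It lies \emph{over} an open set $U\subseteq X$ if its center meets $U$.

\begin{theorem}\label{main}
Let $(X,\Delta)$ be a projective pair with $-(K_X+\Delta)$ pseudo-effective. Then $\pN$ is Zariski closed, and the following hold for every open set $U\subseteq X$.
\begin{enumerate}
\item There are finitely many redundant divisors over $U$ if and only if $U\cap\pN=\emptyset$. In particular, there are finitely many over $X$ if and only if $(X,\Delta)$ is potentially klt.
\item If $U\cap\spN=\emptyset$, then each redundant divisor over $U$ is monomial on $(Y_m,F_m)$ for all large $m$, so there are at most countably many. If $U\cap\pN=\emptyset$, a single $m$ works for all of them.
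\item If $U\cap\spN\ne\emptyset$, then there is a prime divisor $E$ on a resolution of $X$ such that the blow-up of any codimension one subvariety of $E$, with finitely many exceptions, gives a redundant divisor over $U$.
\end{enumerate}
\end{theorem}

In dimension at least three a divisor need not be extractable, and a morphism is not determined by the divisors it extracts. The same criterion nevertheless counts the varieties obtained by sequences of redundant blow-ups.

\begin{theorem}\label{models}
Let $(X,\Delta)$ be a projective klt pair with $-(K_X+\Delta)$ pseudo-effective.
\begin{enumerate}
\item If $(X,\Delta)$ is potentially klt, it has finitely many redundant blow-ups up to isomorphism over $X$. One of them is $\Q$-factorial and terminal and extracts every redundant divisor.
\item Otherwise there is an infinite sequence $\cdots\to X_2\to X_1\to X$ of redundant blow-ups of klt pairs, each of which extracts a divisor.
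\end{enumerate}
\end{theorem}

In the situation of \cite{HP} one has $\bA=A_{\bar S}$, and potentially klt means that $\bar S$ is log terminal. More generally, if $-(K_X+\Delta)$ has a Zariski decomposition on some birational model, then $\bA$ is the log discrepancy function of one simple normal crossing divisor, and Theorem \ref{main} reduces to standard facts. The content of the theorem is that no such model is needed.

The closest earlier results are the following. Choi, Hwang and Park \cite{CHP} factored the anticanonical maps of Fano type varieties using redundant contractions. Kim and Lee \cite{KL} obtained a version for flip-free anticanonical minimal model programs of potentially klt pairs, and extended \cite[Theorem 1.2]{HP} to non-rational klt surfaces. Closedness of $\pN$ was proved for big $-(K_X+\Delta)$ in \cite{CP}, and in the presence of a birational Zariski decomposition in \cite{CJL}. Choi, Jang, Kim and Lee \cite{CJKL} showed, for $\Q$-divisors, that a potentially klt pair has asymptotic log canonical threshold greater than one. Our Proposition \ref{bad} is a local version of this for $\R$-divisors. Its proof follows their strategy, which combines diminished multiplier ideals, Xu's theorem \cite{Xu} and Diophantine approximation.

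On a surface $\spN=\pN$, which is why only two cases occur in \cite{HP}. Theorem \ref{main} leaves room for a third, in which there are infinitely many redundant divisors but only countably many. Whether it occurs is the case $t=0$ of a question left open by Choi and Park.

\begin{question}[{\cite[Section 3]{CP}}]\label{cpq}
Does $\spN_t=\pN_t$ hold for all $t\ge0$?
\end{question}

\begin{theorem}\label{loci}
\begin{enumerate}
\item For every $t>0$, the sets $\spN_t$ and $\pN_t$ are equal and Zariski closed.
\item In every dimension $n\ge8$ there is a smooth projective variety $X$ with $-K_X$ big and $\spN\ne\pN$. It has an open subset over which the set of redundant divisors is countably infinite.
\end{enumerate}
\end{theorem}

The results of \cite{HP} hold in every characteristic. Using arc spaces in place of resolution of singularities, we obtain the following.

\begin{theorem}\label{charp}
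Let $X$ be a smooth projective variety of dimension at least two, in arbitrary characteristic, with $-K_X$ pseudo-effective. If $\inf_E\bA(E)/A_X(E)>0$, there are finitely many redundant divisors. If $\bA(E)\le0$ for some $E$, there are infinitely many.
\end{theorem}

Finally, Hwang and Park used redundant blow-ups to answer a question from \cite{TVV} in every Picard number $n\ge10$ \cite[Theorem 1.4]{HP}. We record the exact range.

\begin{theorem}\label{picard}
In arbitrary characteristic, there is a smooth projective rational surface of Picard number $n$ with big anticanonical divisor which is not the minimal resolution of a del Pezzo surface with rational singularities if and only if $n\ge5$.
\end{theorem}

Two points remain open. We do not know whether the countably infinite case can occur with $U=X$; see Remark \ref{global}. In positive characteristic we do not treat the borderline case where $\bA>0$ but $\inf\bA/A_X=0$, which does not arise for surfaces.

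Section \ref{setup} contains the definitions and the results we quote. Section \ref{finding} proves Theorems \ref{main}, \ref{loci}(1) and \ref{charp}, and Section \ref{existence} proves Theorem \ref{models}. The examples for Theorems \ref{loci}(2) and \ref{picard} are in Section \ref{examples}.

\section{Basic setup}\label{setup}

A \emph{pair} $(X,\Delta)$ consists of a normal variety $X$ of dimension $n\ge2$ and an effective $\R$-divisor $\Delta$ with $K_X+\Delta$ $\R$-Cartier. Pairs are projective unless stated otherwise. A \emph{valuation} is a real valuation of $k(X)$ that is trivial on $k$.

Let $W$ be a smooth projective variety. Jonsson and Musta\c{t}\u{a} \cite[Sections 4 and 5]{JM} extend the log discrepancy to a homogeneous function $A_W$ on all valuations, with values in $[0,\infty]$. For the topology of pointwise convergence, $A_W$ is lower semicontinuous and $v\mapsto v(\fa)$ is continuous for each nonzero ideal $\fa\subseteq\cO_W$. If $\pi\colon W\to X$ is a resolution and $K_W+\Delta_W=\pi^*(K_X+\Delta)$, then $A_{X,\Delta}(v)=A_W(v)-v(\Delta_W)$.

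Let $F$ be a reduced simple normal crossing (snc) divisor on a smooth model $Y$. A stratum of codimension $r$ and weights $\beta\in\R_{>0}^r$ define a monomial valuation $v_\beta$. Valuations of this form are called \emph{quasi-monomial}. For an effective divisor $G$ on $Y$, the function $\beta\mapsto v_\beta(G)$ is a minimum of linear forms. A prime divisor $E$ is \emph{monomial on} $(Y,F)$ if $\ord_E=v_\beta$ for some stratum and some $\beta$. This happens exactly when the nonnegative integer $A_{Y,F}(E)$ is zero.

For a nonzero ideal $\fa$ on $W$, a rational number $c>0$ and a valuation with $A_W(v)<\infty$, the multiplier ideal satisfies
\begin{equation}\label{mult}
c\,v(\fa)-A_W(v)\le v(\cJ(\fa^c))\le c\,v(\fa).
\end{equation}
The first inequality holds for divisors by definition, and for all $v$ by retraction to a log resolution \cite[Section 6]{JM}. The second follows from subadditivity: if $c=a/b$, then $\fa^a\subseteq\cJ(\fa^a)\subseteq\cJ(\fa^c)^b$. Since $\cJ(\fa^c)=\cO_W$ for small $c$, there is a constant $C_\fa$ with
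\begin{equation}\label{izumi}
v(\fa)\le C_\fa A_W(v)\quad\text{for all }v.
\end{equation}

For a big $\Q$-Cartier divisor $D$ on $X$, put $\sigma_v(D)=\inf\{v(B):0\le B\sim_\Q D\}$. For a pseudo-effective $\R$-Cartier divisor $D$, choose $\Q$-Cartier divisors $D_i$ converging numerically to $D$, with $D_i-D$ and $D_i-D_{i+1}$ ample. Then $\sigma_v(D_i)$ is nondecreasing, and we put $\sigma_v(D)=\lim_i\sigma_v(D_i)$. This does not depend on the choices and agrees with the first definition when both apply. For $v=\ord_E$ it is the number $\sigma_E(D)$ of \cite[Chapter III]{Nak}. On a smooth variety, $N_\sigma(D)=\sum\sigma_E(D)E$ is a finite sum, and the positive part $P_\sigma(D)=D-N_\sigma(D)$ is pseudo-effective with $N_\sigma(P_\sigma(D))=0$.

We use two deep results. In the first, as in \cite{Xu}, a germ is the spectrum of a local ring essentially of finite type over $k$.

\begin{theorem}[{\cite[Theorem 1.1]{Xu}}]\label{xu}
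Let $\xi\in T$ be a klt germ and $\fa_\bullet$ a graded sequence of $\mathfrak m_\xi$-primary ideals. If the infimum of $A_T(w)/w(\fa_\bullet)$ over the valuations centered at $\xi$ is finite, then a quasi-monomial valuation attains it.
\end{theorem}

\begin{theorem}[{\cite[Corollaries 1.4.3 and 1.1.5]{BCHM}}]\label{bchm}
Let $(X,\Theta)$ be a quasi-projective klt pair and $\mathcal E$ a set of exceptional divisors with $A_{X,\Theta}\le1$. There is a projective birational morphism $Y\to X$, with $Y$ $\Q$-factorial, whose exceptional divisors are exactly the elements of $\mathcal E$. The variety $Y$ is of Fano type over $X$, so the divisors on $Y$ have only finitely many ample models over $X$ in all.
\end{theorem}

\begin{definition}\label{def}
Let $(X,\Delta)$ be a pair with $-(K_X+\Delta)$ pseudo-effective. Let $f\colon Y\to X$ be a projective birational morphism such that $(Y,\Delta_Y)$ is a pair, where $\Delta_Y=f_*^{-1}\Delta$. We call $f$ a \emph{redundant blow-up} if every $f$-exceptional prime divisor is redundant.
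\end{definition}

On any resolution $g\colon W\to X$ we have
\begin{equation}\label{pos}
P_\sigma(-g^*(K_X+\Delta))=-K_W+\sum_{E\subset W}(\bA(E)-1)E.
\end{equation}
So two birational pairs have the same function $\bA$ if and only if their positive parts agree on every common resolution. The next lemma is therefore the analogue of \cite[Corollary 6.7]{Sak}.

\begin{lemma}\label{sakai}
A morphism $f$ as in Definition \ref{def} is a redundant blow-up if and only if $-(K_Y+\Delta_Y)$ is pseudo-effective and $\bA_{Y,\Delta_Y}=\bA_{X,\Delta}$. In particular, a composite of redundant blow-ups is a redundant blow-up.
\end{lemma}

\begin{proof}
The condition is sufficient, because an $f$-exceptional divisor has $\bA_{Y,\Delta_Y}\le A_{Y,\Delta_Y}=1$.

For the converse, let $(X_1,\Delta_1)$ and $(X_2,\Delta_2)$ be birational pairs, and put $L_j=-(K_{X_j}+\Delta_j)$. Suppose that $L_1$ is pseudo-effective and that $\bA_1(E)\le A_2(E)$ for every prime divisor $E$ on $X_2$. We claim that $L_2$ is pseudo-effective and $\bA_1\le\bA_2$. Applying this first to $(X,Y)$ and then to $(Y,X)$ proves the lemma.

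Let $g_j\colon W\to X_j$ be any common resolution and $P=P_\sigma(g_1^*L_1)$. By \eqref{pos},
$$g_2^*L_2=P+G,\qquad G=\sum_{E\subset W}(A_2(E)-\bA_1(E))E.$$
Write $G=G_+-G_-$ with $G_\pm$ effective and without common components. By assumption $G_-$ is $g_2$-exceptional. The divisor $g_2^*L_2+G_-=P+G_+$ is pseudo-effective, hence so is $L_2$. By \cite[Lemma III.5.14]{Nak},
$$N_\sigma(g_2^*L_2)+G_-=N_\sigma(P+G_+)\le G_+.$$
Thus $N_\sigma(g_2^*L_2)\le G$, which says that $\bA_1\le\bA_2$ on the divisors of $W$.
\end{proof}

\section{Finding redundant divisors}\label{finding}

The arguments of this section do not use that the divisor is anticanonical, and we will need this freedom later. So let $(X,\Delta)$ be a pair, let $D$ be any pseudo-effective $\R$-Cartier divisor, and put
$$\bA(v)=A_{X,\Delta}(v)-\sigma_v(D).$$
The word ``redundant'' and the loci $\spN_t$, $\pN_t$ refer to this function. We fix divisors $D_i$ as in Section \ref{setup} and a projective resolution $\pi\colon W\to X$.

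\subsection{Approximation by ideals}\label{approxsec}

The ideals below are the diminished multiplier ideals of Hacon \cite{Hac} and Lehmann \cite{Leh}. We recall their construction.

\begin{lemma}\label{approx}
For every integer $m\ge1$ there is a nonzero ideal $\fb_m\subseteq\cO_W$ such that
$$m\sigma_v(D)-A_W(v)\le v(\fb_m)\le m\sigma_v(D)\quad\text{whenever }A_W(v)<\infty.$$
\end{lemma}

\begin{proof}
Let $\cJ_i=\cJ(m\cdot\|\pi^*D_i\|)$. It equals $\cJ(\fa^{m/l})$, where $\fa$ is the base ideal of $|l\pi^*D_i|$ and $l$ is sufficiently divisible. Letting $l\to\infty$ in \eqref{mult} gives
\begin{equation}\label{asym}
m\sigma_v(D_i)-A_W(v)\le v(\cJ_i)\le m\sigma_v(D_i).
\end{equation}
Since $D_i-D_{i+1}$ is ample, $\cJ_i\supseteq\cJ_{i+1}$. Choose a very ample divisor $H$ and a Cartier divisor $M$ on $W$ with $M-m\pi^*D_1$ ample. Then $M-m\pi^*D_i$ is ample for all $i$, so $\cJ_i\otimes\cO_W(K_W+M+(n+1)H)$ is globally generated \cite[Proposition 9.4.26]{Laz}. The spaces of sections of these sheaves form a decreasing chain of finite-dimensional vector spaces. Hence $\cJ_i$ is eventually constant. Let $\fb_m$ be its stable value, and let $i\to\infty$ in \eqref{asym}.
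\end{proof}

Put $\psi_m(v)=A_{X,\Delta}(v)-\frac1mv(\fb_m)$. The lemma says that
\begin{equation}\label{sandwich}
\bA\le\psi_m\le\bA+\tfrac1mA_W.
\end{equation}
Together with \eqref{izumi}, its case $m=1$ also gives a constant $C_0>0$ with
\begin{equation}\label{linear}
\sigma_v(D)\le C_0A_W(v).
\end{equation}

For each $m$ choose a projective birational morphism $Y_m\to W$, with $Y_m$ smooth and $\fb_m\cO_{Y_m}$ invertible, and a reduced snc divisor $F_m$ on $Y_m$. We require $F_m$ to contain all divisors of $Y_m$ that are exceptional over $X$, and the supports of the pull-backs of $\Delta_W$ and $\fb_m$. Each of $A_W$ and $\psi_m$ is the log discrepancy function of $Y_m$ with an $\R$-divisor supported on $F_m$. Hence, for every prime divisor $E$ over $X$,
\begin{equation}\label{snc}
\chi(E)=A_{Y_m,F_m}(E)+\sum_{G\subseteq F_m}\chi(G)\ord_E(G)\qquad(\chi=A_W\text{ or }\psi_m),
\end{equation}
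where $G$ runs over the components of $F_m$. Three consequences will be used repeatedly. If $\ord_E(G)>0$, then $c_X(G)\supseteq c_X(E)$. In that case also $A_W(G)\le A_W(E)$. Finally, only finitely many monomial divisors on $(Y_m,F_m)$ have $A_W$ below a given bound, since $A_W$ bounds the sum of the weights.

\begin{lemma}\label{monomial}
Let $0<\delta\le1$, and let $E$ be exceptional over $X$ with $\psi_m(E)<1+\delta$. Suppose that $\psi_m(G)\ge\delta$ for every component $G$ of $F_m$ with $\ord_E(G)>0$. Then $E$ is monomial on $(Y_m,F_m)$.
\end{lemma}

\begin{proof}
If $\ord_E(G)=0$ for all $G$, then $E$ is exceptional over $Y_m$ and $\psi_m(E)=A_{Y_m}(E)\ge2$, which is impossible. So the sum in \eqref{snc} is at least $\delta$. The integer $A_{Y_m,F_m}(E)$ is then less than one, hence zero.
\end{proof}

\subsection{$\bA$ is uniformly positive}

For $0<\epsilon\le1$, call an open set $U$ \emph{$\epsilon$-good} if $\bA(E)\ge\epsilon A_W(E)$ for every prime divisor $E$ over $U$. Call it \emph{good} if it is $\epsilon$-good for some $\epsilon$. A finite union of good sets is good, so there is a largest good open set. We denote its complement by $\Sigma$.

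\begin{proposition}\label{good}
Let $U$ be $\epsilon$-good. There are only finitely many exceptional divisors $E$ over $U$ with $\bA(E)\le1+\epsilon/2$, and they are monomial on $(Y_m,F_m)$ for every $m>3/\epsilon^2$.
\end{proposition}

\begin{proof}
Such a divisor has $A_W(E)\le3/(2\epsilon)$, so $\psi_m(E)<1+\epsilon$ by \eqref{sandwich}. Every divisor $G$ over $U$ has $\psi_m(G)\ge\bA(G)\ge\epsilon$. By Lemma \ref{monomial}, $E$ is monomial. Finiteness follows from the bound on $A_W(E)$.
\end{proof}

The main step is to show that uniform positivity can fail at a point only if $\bA$ itself becomes small there.

\begin{proposition}\label{bad}
Let $x\in\Sigma$, and suppose that $\bA(E)>0$ whenever $x\in c_X(E)$. Then there are exceptional divisors $E_j$ with $x\in c_X(E_j)$ and $\bA(E_j)\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the infimum of $\bA(E)/A_W(E)$ over the divisors with $x\in c_X(E)$ is zero.}
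Suppose that it is at least $2\epsilon$, where $0<2\epsilon\le1$, and take $m>1/\epsilon$. Let $U$ be the complement of those centers of components of $F_m$ that do not contain $x$. If $E$ lies over $U$ and $\ord_E(G)>0$ for a component $G$ of $F_m$, then $x\in c_X(G)$, so $\psi_m(G)\ge2\epsilon A_W(G)$. The two cases of \eqref{snc} now give $\psi_m(E)\ge2\epsilon A_W(E)$. By \eqref{sandwich}, $U$ is $\epsilon$-good. This contradicts $x\in\Sigma$.

\emph{Step 2: there is a nontrivial valuation $v$ with $x\in c_X(v)$, $A_W(v)\le1$ and $\bA(v)\le0$.}
Let $\mathcal V$ be the set of valuations, including the trivial one, that are nonnegative on $\cO_{X,x}$ and have $A_W\le1$. Both conditions are closed under pointwise limits. By \eqref{izumi}, $v(f)$ is bounded on $\mathcal V$ for each $f\in k(X)^*$. So $\mathcal V$ is compact by Tychonoff's theorem. By Lemma \ref{approx}, the function
$$\theta(v)=v(\Delta_W)+\sigma_v(D)=A_W(v)-\bA(v)$$
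is a uniform limit of continuous functions on $\mathcal V$. It therefore attains its maximum at some $v$. Applying Step 1 to the valuations $\ord_E/A_W(E)$ shows that $\theta(v)\ge1$. This $v$ has the required properties.

\emph{Step 3: there is a quasi-monomial valuation $w$ with $x\in c_X(w)$ and $\bA(w)\le0$.}
Since $A_{X,\Delta}\ge\bA$, the pair is klt near $x$. Let $T$ be a small $\Q$-factorialization of a klt neighborhood of $x$ (Theorem \ref{bchm} with $\mathcal E=\emptyset$), and let $\Delta_T$ be the strict transform of $\Delta$. Then $T$ is klt, and $A_{X,\Delta}(u)=A_T(u)-u(\Delta_T)$ for valuations $u$ centered on $T$. Let $\xi$ be the generic point of the center of $v$ on $T$, and put
$$\fa_j=\{f\in\cO_{T,\xi}:v(f)\ge j\}.$$
As $v(\fa_\bullet)\ge1$, Theorem \ref{xu} gives a quasi-monomial valuation $w$ centered at $\xi$ with $w(\fa_\bullet)=1$ and $A_T(w)\le A_T(v)$. For $0\ne f\in\cO_{T,\xi}$ we have $f^l\in\fa_{\lfloor lv(f)\rfloor}$, so $lw(f)\ge\lfloor lv(f)\rfloor$ for all $l$. Thus $w\ge v$ on $\cO_{T,\xi}$. It follows that $w(\Delta_T)\ge v(\Delta_T)$ and $\sigma_w(D)\ge\sigma_v(D)$, and therefore $\bA(w)\le\bA(v)\le0$.

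\emph{Step 4: Diophantine approximation.}
Write $w=v_\alpha$, with $\alpha\in\R^r_{>0}$, at a stratum of a sufficiently high log resolution of $(X,\Delta)$. By hypothesis $w$ is not divisorial, so $r\ge2$. On $\R^r_{>0}$ the function $A_{X,\Delta}(v_\beta)$ is linear in $\beta$. The function $\sigma_{v_\beta}(D)$ is finite by \eqref{linear}, and it is concave, being a limit of infima of concave functions. So $\varphi(\beta)=\bA(v_\beta)$ is homogeneous and convex. In particular, it is Lipschitz near $\alpha$, say with constant $C$.

By Dirichlet's theorem there are positive integers $q_j$ and vectors $\beta_j\in\Z^r$ with $|\beta_j-q_j\alpha|\to0$. For large $j$ the entries of $\beta_j$ are positive, and
$$\varphi(\beta_j)=q_j\varphi(\beta_j/q_j)\le q_j\varphi(\alpha)+C|\beta_j-q_j\alpha|\le C|\beta_j-q_j\alpha|.$$
The valuation $v_{\beta_j}$ is a positive integer multiple of some $\ord_{E_j}$. The divisor $E_j$ has the same center as $w$, and it is exceptional because $r\ge2$. Finally, $0<\bA(E_j)\le\varphi(\beta_j)$, which tends to zero.
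\end{proof}

\subsection{$\bA$ is positive}

\begin{proposition}\label{countable}
Suppose that $\bA>0$ on all prime divisors over $U$. Then each redundant divisor $E$ over $U$ is monomial on $(Y_m,F_m)$ for all large $m$.
\end{proposition}

\begin{proof}
Put $a=A_W(E)$, and let $\mathcal G$ be the set of prime divisors over $U$ with $A_W\le a$. Fix $l>2a$. If $G\in\mathcal G$ has $\bA(G)\le1/2$, then $\psi_l(G)<1$. All terms of \eqref{snc} for $\psi_l(G)$ are nonnegative, so $G$ is monomial on $(Y_l,F_l)$. There are finitely many such $G$. Hence $\bA\ge\delta$ on $\mathcal G$ for some $0<\delta\le1$.

Now let $m>a/\delta$. Then $\psi_m(E)<1+\delta$, and every component $G$ of $F_m$ with $\ord_E(G)>0$ belongs to $\mathcal G$. Lemma \ref{monomial} applies.
\end{proof}

\subsection{$\bA$ takes a nonpositive value}

\begin{lemma}\label{nonpos}
Let $E$ be a prime divisor with $\bA(E)\le0$ on a normal projective model $g\colon Y\to X$, and write $K_Y+\Gamma=g^*(K_X+\Delta)$. Let $V\subset E$ be a subvariety of codimension one. Suppose that $Y$ and $E$ are smooth at the generic point of $V$, and that no component of $\Gamma$ other than $E$ contains $V$. Then the divisor $E_V$ obtained by blowing up the generic point of $V$ is redundant.
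\end{lemma}

\begin{proof}
We have $A_{X,\Delta}(E_V)=A_{X,\Delta}(E)+1$. Every effective divisor on $Y$ has multiplicity along $V$ at least its multiplicity along $E$, so $\sigma_{E_V}(D)\ge\sigma_E(D)$. Hence $\bA(E_V)\le\bA(E)+1\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{bad} shows that $\Sigma\subseteq\pN$. If $X\setminus\Sigma$ is $\epsilon$-good, then it is disjoint from $\spN_t$ for $t<\epsilon$. Hence $\pN=\Sigma$, which is closed. It also follows that
\begin{equation}\label{equiv}
\inf_E\bA(E)>0\iff\pN=\emptyset\iff X\text{ is good}.
\end{equation}

Part (3) is Lemma \ref{nonpos}: only finitely many $V$ violate its hypotheses or miss the preimage of $U$. Part (2) follows from Propositions \ref{countable} and \ref{good}, since each $(Y_m,F_m)$ has at most countably many monomial divisors.

If $U\cap\Sigma=\emptyset$, Proposition \ref{good} gives the finiteness in (1). If $U$ meets $\spN$, there are infinitely many redundant divisors over $U$ by (3). If $U$ meets $\Sigma$ but not $\spN$, there are infinitely many by Proposition \ref{bad}, because the numbers $\bA(E_j)$ are positive and tend to zero.
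\end{proof}

\begin{proof}[Proof of Theorem \ref{loci}(1)]
Every prime divisor on $X$ has $\bA\le1$, so both sets equal $X$ when $t\ge1$. Let $\mathcal F$ be the set of prime divisors over $X\setminus\Sigma$ with $\bA<1$. It is finite: Proposition \ref{good} handles its exceptional members, and the others are components of $\Delta+\pi_*N_\sigma(\pi^*D)$. For $0<t<1$ we have $\Sigma=\pN\subseteq\spN_t$, so
$$\spN_t=\Sigma\ \cup\bigcup_{E\in\mathcal F,\ \bA(E)\le t}c_X(E).$$
This set is closed, and it does not change when $t$ is slightly increased.
\end{proof}

\subsection{Arbitrary characteristic}

Here $X=W$ is smooth, $\Delta=0$, and $k$ has any characteristic. In characteristic $p$ we replace multiplier ideals by test ideals. These satisfy $\fa\subseteq\tau(\fa)$ and subadditivity, and are contained in the corresponding multiplier ideals \cite{HY}. So \eqref{mult} holds for divisorial valuations. The global generation used in Lemma \ref{approx} is \cite[Theorem 4.1]{Mus}, and the resulting ideals $\fb_m$ are those of \cite[Section 6]{Mus}. Thus Lemma \ref{approx} and \eqref{sandwich} remain valid for prime divisors over $X$.

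The following theorem, due to Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM} in characteristic zero and to Zhu \cite{Zhu} in general, replaces the log resolutions.

\begin{theorem}\label{arcs}
Let $C$ be an irreducible closed cylinder in the arc space of $X$ that does not dominate $X$. Then $\ord_C=q\ord_G$ for a prime divisor $G$ over $X$ and an integer $q\ge1$, and $qA_X(G)\le\codim C$. For every prime divisor $E$ over $X$ there is such a cylinder $C_E$ with $\ord_{C_E}=\ord_E$ and $\codim C_E=A_X(E)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{charp}]
The second assertion is Lemma \ref{nonpos}, whose proof works in every characteristic. For the first, suppose that $\bA\ge\epsilon A_X$ with $0<\epsilon\le1$, and fix $m>1/\epsilon^2$. A redundant divisor $E$ has $2\le A_X(E)\le1/\epsilon$, so $0<\psi_m(E)<1+\epsilon\le2$. Hence $e=\ord_E(\fb_m)$ satisfies $0<e\le m/\epsilon$.

The arcs of order at least $e$ along $\fb_m$ form a closed cylinder $T_e$. It contains $C_E$ and does not dominate $X$. Let $C$ be an irreducible component of $T_e$ containing $C_E$, and write $\ord_C=q\ord_G$. If $C\ne C_E$, then
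$$\epsilon\le q\psi_m(G)\le\codim C-\frac em\le A_X(E)-1-\frac em=\psi_m(E)-1<\epsilon,$$
which is absurd. So $C_E$ is a component of one of the finitely many cylinders $T_e$. These have finitely many components, and $C_E$ determines $E$.
\end{proof}

\section{Existence of redundant blow-ups}\label{existence}

We return to characteristic zero and keep the notation of Section \ref{finding}. To extract the redundant divisors, we describe them by a single klt pair.

\begin{proposition}\label{boundary}
Let $D$ be pseudo-effective, and suppose that $\inf_E\bA(E)>0$. Then there is an effective $\Q$-Cartier divisor $B$ such that $(X,\Delta+B)$ is klt, and an exceptional divisor $E$ is redundant if and only if $A_{X,\Delta+B}(E)\le1$.
\end{proposition}

\begin{proof}
By \eqref{equiv}, $X$ is $\epsilon$-good for some $\epsilon$. By Proposition \ref{good}, the set $\mathcal R$ of redundant divisors is finite, and there is $\eta>0$ such that all other exceptional divisors have $\bA\ge1+\eta$. With $C_0$ as in \eqref{linear}, choose a rational number $s>0$ so small that
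$$\lambda=1-s(C_0+1)/\epsilon\quad\text{satisfies}\quad\lambda(1+\eta)>1.$$
Then choose $i$ with $(1+s)\sigma_E(D_i)\ge\sigma_E(D)$ for all $E\in\mathcal R$, and put $D'=(1+s)D_i$.

Take an integer $m>1/s$, a sufficiently divisible integer $l>m$ and a general member $G\in|lD'|$. Put $B=G/l$. By \cite[Proposition 9.2.26]{Laz}, $\cJ(m\pi^*B)=\cJ(m\cdot\|\pi^*D'\|)$. We bound the order of this ideal from below by \eqref{mult} and from above as in \eqref{asym}. For every prime divisor $E$ over $X$, this gives
$$\ord_E(B)\le\sigma_E(D')+\tfrac1mA_W(E)\le\sigma_E(D)+s(C_0+1)A_W(E).$$
Hence $A_{X,\Delta+B}\ge\lambda\bA$. So $(X,\Delta+B)$ is klt, and $A_{X,\Delta+B}>1$ on the exceptional divisors outside $\mathcal R$. For $E\in\mathcal R$ we have $\ord_E(B)\ge\sigma_E(D')\ge\sigma_E(D)$, and so $A_{X,\Delta+B}(E)\le\bA(E)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
Let $D=-(K_X+\Delta)$.

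(1) Take $B$ as in Proposition \ref{boundary}. By Theorem \ref{bchm} there is a $\Q$-factorial model $Y\to X$ that extracts exactly the redundant divisors. The crepant pull-back of $(X,\Delta+B)$ to $Y$ has effective boundary, and every divisor exceptional over $Y$ has log discrepancy greater than one. So $Y$ is terminal.

Let $Y'\to X$ be any redundant blow-up and $H'$ an ample Cartier divisor on $Y'$. Take a common resolution $p\colon Z\to Y$, $q\colon Z\to Y'$, and put $H=p_*q^*H'$. By the negativity lemma, $p^*H-q^*H'$ is effective and $p$-exceptional. It is also $q$-exceptional, because every prime divisor on $Y'$ is a divisor on $Y$. Thus $Y'$ is the ample model of $H$ over $X$, and Theorem \ref{bchm} leaves finitely many possibilities.

(2) By Lemma \ref{sakai}, no redundant blow-up of $(X,\Delta)$ is potentially klt. So it suffices to construct one redundant blow-up $f\colon Y\to X$ that extracts a divisor and has $(Y,\Delta_Y)$ klt. Passing to a small $\Q$-factorialization, we may assume that $X$ is $\Q$-factorial.

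\emph{Case 1: some prime divisor $S$ on $X$ has $\bA(S)\le0$.}
Choose $r\ge1$ with $rS$ Cartier, and let $H$ be a general very ample divisor. Let $f$ be the normalized blow-up of the ideal $\cO_X(-rS)+\cO_X(-rH)$. This ideal is locally generated by two elements, so the fibers of $f$ have dimension at most one. Every exceptional divisor therefore dominates a component $V$ of $S\cap H$. At the generic point of $V$, the divisors $S$ and $H$ are smooth and transversal, and $f$ is the ordinary blow-up. So the exceptional divisors are the $E_V$, which are redundant by Lemma \ref{nonpos}.

Their sum $E$ is $\Q$-Cartier, since the ideal pulls back to $\cO_Y(-rE)$. Hence so is the strict transform $H_Y=f^*H-E$. With $d=\mult_S\Delta$ we have
$$K_Y+\Delta_Y+H_Y+dE=f^*(K_X+\Delta+H).$$
As $(X,\Delta+H)$ is plt, $(Y,\Delta_Y)$ is a klt pair.

\emph{Case 2: every prime divisor on $X$ has $\bA>0$.}
All but finitely many of these values equal one, so they have a positive lower bound. Put
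$$c=\inf_E\frac{A_{X,\Delta}(E)}{\sigma_E(D)},\qquad \bA^t(E)=A_{X,\Delta}(E)-t\sigma_E(D).$$
Since the pair is klt, $A_{X,\Delta}$ is at least a positive multiple of $A_W$. So $c>0$ by \eqref{linear}, and $\inf\bA^t>0$ for $0<t<c$. As the pair is not potentially klt, $c\le1$.

The variety $X$ is not good for the divisor $cD$, since otherwise \eqref{linear} would give $\bA^t\ge0$ for some $t>c$. By \eqref{equiv}, $\inf\bA^c=0$. Since $\bA^c\ge\bA$, the small values of $\bA^c$ are taken on exceptional divisors. Hence there are an exceptional divisor $E$ and $0<t<c$ with $\bA(E)\le\bA^t(E)<1$. Proposition \ref{boundary}, applied to $tD$, gives a klt pair $(X,\Delta+B)$ with $A_{X,\Delta+B}(E)\le1$. Let $Y$ be a $\Q$-factorial model extracting only $E$. The crepant boundary on $Y$ is at least $\Delta_Y$, so $(Y,\Delta_Y)$ is klt.
\end{proof}

\section{Examples of redundant blow-ups}\label{examples}

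\subsection{Countably many redundant divisors}

Split projective bundles over abelian varieties have been a source of irrational asymptotic invariants since Cutkosky \cite{Cut} and Nakayama \cite[Chapter IV]{Nak}. We choose one for which a rational slice of the nef cone of the base projects onto a half-plane of irrational slope.

Let $C$ be an elliptic curve and $T=C^4$. The product polarization identifies symmetric integral $4\times4$ matrices with classes in the N\'eron--Severi group of $T$. Positive definite matrices give ample classes, and the matrix of an effective class is positive semidefinite. Put
$$R=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
Q(u)=\begin{pmatrix}u_3I+u_4R&0\\0&u_1I+u_2R-R(u_3I+u_4R)\end{pmatrix}$$
for $u\in\R^4$. The eigenvalues of $R$ are $\pm\sqrt2$. In the coordinates $x_\pm=u_1\pm\sqrt2u_2$ and $y_\pm=u_3\pm\sqrt2u_4$, the eigenvalues of $Q(u)$ are therefore
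$$y_+,\qquad y_-,\qquad x_+-\sqrt2\,y_+,\qquad x_-+\sqrt2\,y_-.$$
This has two consequences.
\begin{enumerate}
\item[(a)] If $Q(u)$ is positive semidefinite, then $u_1+\sqrt2u_2\ge0$.
\item[(b)] If $u_1+\sqrt2u_2>0$, then $Q(u)$ is positive definite for suitable $u_3,u_4$: take $y_+>0$ small and $y_-$ large.
\end{enumerate}

Choose divisors $L_1,\dots,L_4$ on $T$ such that $L(u)=\sum u_iL_i$ has matrix $Q(u)$. Let
$$p\colon X=\PP\bigl(\cO_T\oplus\cO_T(L_1)\oplus\cdots\oplus\cO_T(L_4)\bigr)\to T,$$
a smooth variety of dimension eight. Its coordinate hyperplanes $H_0,\dots,H_4$ form an snc divisor, with $H_i\sim H_0-p^*L_i$ and $-K_X\sim\sum H_i$. Fix a rational number $0<c\le1$, and put
$$D=H_1+H_2+c(H_0+H_3+H_4),\qquad \bA(E)=A_X(E)-\sigma_E(D).$$
The anticanonical case is $c=1$. Let $U=X\setminus(H_0\cup H_3\cup H_4)$ and $V=H_1\cap H_2$.

\begin{proposition}\label{example}
The divisor $D$ is big, $V\subseteq\pN$, and $U\cap\spN=\emptyset$.
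\end{proposition}

\begin{proof}
For $u\in\Q^4$ put $D(u)=D+\sum_{i=1}^4u_i(H_i-H_0)$, so that
\begin{equation}\label{move}
D\sim_\Q D(u)+p^*L(u).
\end{equation}
The condition $D(u)\ge0$ defines a polytope $\Pi$ with $0$ in its interior, on which $|u_2|\le4$. By (b) there is a rational $u$ in the interior of $\Pi$ with $L(u)$ ample. For small $\delta>0$ we have $D(u)\ge\delta H_0$, and $\delta H_0+p^*L(u)$ is ample. So $D$ is big.

For sufficiently divisible $l$,
$$H^0(X,lD)=\bigoplus_{u\in\Pi\cap\frac1l\Z^4}H^0(T,lL(u))\cdot z_u,$$
where $z_u$ is the monomial with divisor $lD(u)$. Let $E_{a,b}$ be the monomial divisor along $V$ with coprime positive weights $a,b$ on $H_1,H_2$. By (a), every nonzero summand has $u_1\ge-\sqrt2u_2$. Its order along $E_{a,b}$ is thus at least
$$l(a+b+au_1+bu_2)\ge l\bigl(a+b-4|b-a\sqrt2|\bigr).$$
Since $A_X(E_{a,b})=a+b$, we get $\bA(E_{a,b})\le4|b-a\sqrt2|$. This tends to zero along the convergents $b/a$ of $\sqrt2$, so $V\subseteq\pN$.

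Now let $E$ be any prime divisor over $U$, and put $a=\ord_E(H_1)$ and $b=\ord_E(H_2)$. If $a=b=0$, then $\sigma_E(D)=0$ and $\bA(E)>0$. Otherwise the integer vector $(a,b)$ is not proportional to $(1,\sqrt2)$. So there are $u_1,u_2$ with $u_1+\sqrt2u_2>0$ and $au_1+bu_2<0$. Complete them to a vector $u$ as in (b). After perturbing and rescaling, we may assume that $u$ is a rational point of $\Pi$. As $p^*L(u)$ is semiample, \eqref{move} gives
$$\sigma_E(D)\le\ord_E D(u)=a+b+au_1+bu_2<a+b\le A_X(E).$$
Hence $\bA(E)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loci}(2)]
Take $c=1$. Since $V$ meets $U$, Proposition \ref{example} shows that $U$ meets $\pN$ but not $\spN$. By Theorem \ref{main}(1) and (2), the set of redundant divisors over $U$ is countably infinite. For $n>8$ the same computation applies to $X\times\PP^{n-8}$, whose anti-pluricanonical base ideals are pulled back from $X$.
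\end{proof}

\begin{remark}\label{global}
Take $c<1$. If $E$ is centered in $H_0\cup H_3\cup H_4$, then
$$\sigma_E(D)\le\ord_E(D)<\ord_E\Bigl(\sum H_i\Bigr)\le A_X(E).$$
So $\bA$ is positive on all prime divisors, while its infimum is zero. For a general big divisor, then, the countably infinite case occurs over the whole of $X$. We do not know whether this can happen for $D=-(K_X+\Delta)$. By Theorem \ref{main}, over an uncountable field this is the question whether a pair with $\bA(E)>0$ for all $E$ can fail to be potentially klt.
\end{remark}

\subsection{Surfaces of small Picard number}

In this subsection the characteristic is arbitrary. By \cite[Proposition 4.2 and Theorem 4.3]{Sak}, the anticanonical model of a smooth rational surface with big anticanonical divisor is a del Pezzo surface with rational singularities, and the surface is obtained from the minimal resolution $S_0$ of this model by redundant blow-ups of points. As explained in \cite[Subsection 5.2]{HP}, it fails to be the minimal resolution of a del Pezzo surface exactly when at least one blow-up is needed.

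\begin{proof}[Proof of Theorem \ref{picard}]
Suppose that $n\le4$ and that a blow-up is needed. Then $S_0$ has Picard number at most three, so it is $\PP^2$, a Hirzebruch surface, or the blow-up of a Hirzebruch surface at one point. It contains at most one curve $C$ with $C^2=-e\le-2$, and this curve is smooth and rational. The negative part of $-K_{S_0}$ is thus $0$ or $\frac{e-2}{e}C$. So $S_0$ has no redundant point, a contradiction.

For $n\ge5$ put $m=n-3$. Let $S$ be the blow-up of $\mathbb F_5$ at $m$ distinct points of one fiber, away from the negative section. Let $C_1$ and $C_2$ be the strict transforms of that section and that fiber, and let $F$ be a general fiber. Then $C_1^2=-5$, $C_2^2=-m$, and $-K_S\sim2C_1+C_2+6F=P+N$, where
$$N=\frac{4m-2}{5m-1}\,C_1+\frac{5m-7}{5m-1}\,C_2.$$
The divisor $P$ is effective, with $P\cdot C_1=P\cdot C_2=0$ and $P\cdot F>0$. So $P$ is nef and big, and $P+N$ is the Zariski decomposition. The multiplicity of $N$ at $C_1\cap C_2$ is $(9m-9)/(5m-1)$, which is at least one because $m\ge2$. The blow-up of this point is redundant and has Picard number $m+3=n$.
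\end{proof}

\end{document}
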